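# The endpoint radial Strichartz estimate, and sharp Strichartz and Stein–Tomas inequalities for compact symmetry groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the endpoint radial Strichartz estimate conjectured by Guo and Wang in 2010. More generally, let $G\subset O(d)$ be closed, and let $k\ge1$ be the least dimension of a $G$-orbit on the unit sphere. We show that $G$-invariant Schrödinger-type waves of unit frequency satisfy exactly the Strichartz estimates of dimension $d+k$, endpoint included. If $G$ is not transitive on the sphere, the sharp $G$-invariant Stein–Tomas range is also that of dimension $d+k$.

## 1. Introduction

Let $d\ge2$, and let $\sigma$ be surface measure on $\mathbb S=\mathbb S^{d-1}$. Fix a real $\varphi\in C^\infty(0,\infty)$ such that $\varphi'$ and $\varphi''$ never vanish. Examples are $\rho^\alpha$ with $0<\alpha\ne1$, and $\sqrt{1+\rho^2}$. Fix a real nonzero $\psi\in C_c^\infty(0,\infty)$, and put
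$$Uh(t,x)=\int_{\mathbb R^d}e^{i(x\cdot\xi+t\varphi(|\xi|))}\psi(|\xi|)h(\xi)\,d\xi,\qquad Ef(x)=\int_{\mathbb S}e^{ix\cdot\omega}f(\omega)\,d\sigma(\omega).$$
For $2\le q,p\le\infty$ we study
$$\|Uh\|_{L^q_tL^p_x(\mathbb R\times\mathbb R^d)}\lesssim\|h\|_2,\tag{1.1}$$
$$\|Ef\|_{L^p(\mathbb R^d)}\lesssim\|f\|_2.\tag{1.2}$$

### Previous results

Without symmetry, (1.1) holds when $2/q+d/p\le d/2$ and $(q,p,d)\ne(2,\infty,2)$. The endpoint is due to Keel and Tao [KT].

For radial data and $\varphi=\rho^\alpha$, the work of Shao [Sh], Guo–Wang [GW], Ke [Ke] and Cho–Lee [CL] gives (1.1) when
$$\frac2q+\frac{2d-1}p\le\frac{2d-1}2,\qquad (q,p)\ne\Big(2,\frac{4d-2}{2d-3}\Big).$$
The first condition is necessary. Guo and Wang [GW, §1] conjectured that the excluded endpoint also holds. They proved it on each dyadic annulus, which leaves a logarithmic divergence. Guo [G] records the endpoint as open, and it is still excluded in the recent account [JXZ].

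The Stein–Tomas theorem [St] gives (1.2) for $p\ge2(d+1)/(d-1)$. Weth and Yeşil [WY] studied weighted extension estimates for invariant functions. Mandel and Oliveira e Silva [MO] found the sharp range $p\ge2(d+m)/(d+m-2)$ for the groups $O(m)\times O(d-m)$ with $2\le m\le d/2$, and proposed studying more than two blocks. Kinoshita, Lee, Oliveira e Silva and Shiraki [KLOS] recently completed the $L^p$–$L^q$ theory for two blocks. The proofs in [MO, KLOS] use Bessel-function formulas special to those groups.

### New results

For a closed subgroup $G\subset O(d)$, put
$$k=\min_{\omega\in\mathbb S}\dim(G\omega),\qquad D=d+k,\qquad n=d-k.$$

**Theorem 1.** *Let $k\ge1$. Then (1.1) holds for all $G$-invariant $h$ if and only if*
$$\frac2q+\frac Dp\le\frac D2 .$$

Taking $G=O(d)$ gives the following.

**Corollary 2 (the Guo–Wang conjecture).** *Let $d\ge2$ and $0<\alpha\ne1$, and let $P_0$ be a smooth radial projection to frequencies $|\xi|\approx1$. For radial $f$,*
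$$\big\|e^{it|\nabla|^\alpha}P_0f\big\|_{L^2_tL_x^{(4d-2)/(2d-3)}}\lesssim\|f\|_2 .$$

**Theorem 3.** *Suppose $G$ is not transitive on $\mathbb S$, that is, $k\le d-2$. Then (1.2) holds for all $G$-invariant $f$ if and only if*
$$p\ge\frac{2(D+1)}{D-1}.$$

For $G=O(d_1)\times\dots\times O(d_j)$ one has $k=\min_i d_i-1$. Thus Theorem 3 recovers the range of [MO] and settles the Stein–Tomas problem for any number of blocks. To my knowledge, the range in Theorem 1 had not been determined for any non-transitive group with $k\geq 1$.

### Method

We start from the idea behind the generalized Strauss lemma of Große and Schneider [GS], which builds on work of Skrzypczak. A piece of an invariant function living on a small ball is repeated on many disjoint balls along the orbit. Invariant functions therefore obey lower-dimensional estimates, with a gain of a power of the orbit size.

We apply this count to oscillatory kernels instead of atoms. On $|x|\approx R$ it gives an $n$-dimensional dispersive estimate with an extra factor $R^{-k}$, which explains the number $D=n+2k$. At the endpoint each dyadic annulus contributes $O(1)$, and the main task is to sum these contributions.

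For transitive groups we sum by Carleson's embedding theorem (§2). The input is a refined estimate in the spirit of [MVV], proved with the Fefferman–Córdoba $L^4$ argument [F, C]. For other groups we use an angular Littlewood–Paley decomposition, as in [Ste], and prove decay between distant annuli (§§3–6). Estimates between annuli of different sizes were used earlier in [CL]. Necessity is proved in §7.

**Conventions.** Throughout,
$$s=\tfrac12-\tfrac1p,\qquad x^\circ=x/|x|,\qquad A_R=\{R\le|x|<2R\}\quad(R=1,2,4,\dots).$$
The exponent $M$ is arbitrarily large. Haar probability measure on $G$ is $dg$, and $Pu(x)=\int_Gu(gx)\,dg$.

For sufficiency in Theorem 1 it is enough to treat $q=2$, $s=1/D$. The other cases follow by interpolating $UP$ with its $L^\infty_tL^2_x$ bound and applying Bernstein's inequality. In Theorem 3 it is likewise enough to treat $s=1/(D+1)$.

## 2. The radial endpoint

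Let $\kappa$ be a smooth real function on an open interval, with $\kappa'$ and $\kappa''$ nowhere zero. Let $a$ be smooth and compactly supported in that interval. For $F\in L^2(\mathbb R)$ put
$$VF(t,r)=\int e^{i(t\lambda+r\kappa(\lambda))}a(\lambda)\widehat F(\lambda)\,d\lambda=(\Gamma_r*F)(t),$$
where $\Gamma_r(t)=\int e^{i(t\lambda+r\kappa(\lambda))}a(\lambda)\,d\lambda$.

**Proposition 4.** *For $2<p<\infty$,*
$$\sum_{R=1,4,16,\dots}R^{s-1}\|VF\|^2_{L^2_t(\mathbb R;L^p_r[R,4R])}\lesssim\|F\|_2^2 .$$

*Proof.* Fix $R=4^j$ and put $\ell=2^j$. Let $\mathcal D_\ell$ be the dyadic intervals of length $\ell$, and let $\langle\cdot\rangle_J$ denote the average over $J$. Define
$$\|F\|_{m,b}=\Big(\sum_{J\in\mathcal D_\ell}\big(\ell^{1/2}\langle|F|^m\rangle_J^{1/m}\big)^b\Big)^{1/b}.$$
Call $(p,m,b)$ *good* if, uniformly in $R$ and in intervals $I$ of length $R$,
$$\|VF\|_{L^2_t(I;L^p_r[R,4R])}\lesssim R^{(1-s)/2}\|F\|_{m,b}.\tag{2.1}$$
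We first find a good triple with $m<2<b$.

**Step 1: three elementary triples.** Note that $\|F\|_{2,2}=\|F\|_2$.

- The triple $(2,2,2)$ is good by Plancherel's theorem in $t$.
- Van der Corput's lemma gives $|\Gamma_r|\lesssim R^{-1/2}$ for $r\in[R,4R]$. Since $\|F\|_1=R^{1/4}\|F\|_{1,1}$, the triple $(\infty,1,1)$ is good.
- The kernel of $VV^*$ is $O(|t-t'|^{-1/2})$ uniformly in $r,r'$. To see this, use $\kappa(\lambda)$ as the integration variable and apply van der Corput's lemma. Since $\int_{|t|\le R}|t|^{-1/2}dt\lesssim R^{1/2}$, the $TT^*$ argument shows that $(\infty,2,2)$ is good.

**Step 2: the triple $(4,2,3)$ is good.** By Hölder's inequality in $t$, it suffices to prove
$$\int_R^{4R}\!\!\int_{\mathbb R}|VF|^4\,dt\,dr\lesssim R^{1/2}\|F\|_{2,3}^4.\tag{2.2}$$

Choose $\chi,\tilde\chi\in C_c^\infty(\mathbb R)$ with $\sum_{\nu\in\mathbb Z}\chi(\cdot-\nu)=1$ and $\tilde\chi=1$ on $\operatorname{supp}\chi$. Write $VF=\sum_\nu v_\nu$, where $v_\nu$ has amplitude $a(\lambda)\chi(\ell\lambda-\nu)$. Let $c_\nu$ be the value of $\kappa'$ at a point in the support of this amplitude. Put
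$$\widehat{F_\nu}(\lambda)=\tilde\chi(\ell\lambda-\nu)\widehat F(\lambda),\qquad w(t)=\ell^{-1}(1+|t|/\ell)^{-2}.$$
By two integrations by parts, $v_\nu(\cdot,r)$ is the convolution of $F_\nu$ with a kernel bounded by $C(1+|r|/R)^2w(t+c_\nu r)$. Hence
$$|v_\nu(t,r)|^2\lesssim(1+|r|/R)^4\,(w*|F_\nu|^2)(t+c_\nu r).\tag{2.3}$$

Also $F_\nu(\tau)=\int F(\tau-\ell y)\vartheta(y)e^{i\nu y}dy$ for a fixed Schwartz function $\vartheta$. Split this integral into intervals of length $2\pi$. Parseval's identity on each interval, followed by the Minkowski and Cauchy–Schwarz inequalities, gives
$$\sum_\nu|F_\nu|^2\lesssim w*|F|^2.\tag{2.4}$$

Let $\zeta$ be a Schwartz function with $|\zeta|\ge1$ on $[1,4]$ and compactly supported Fourier transform. If four points of $\operatorname{supp}a$ satisfy $\lambda_1+\lambda_2=\lambda_3+\lambda_4$, then
$$|\kappa(\lambda_1)+\kappa(\lambda_2)-\kappa(\lambda_3)-\kappa(\lambda_4)|\approx|\lambda_1-\lambda_3||\lambda_1-\lambda_4|.$$
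If the left side is $O(1/R)$, one factor on the right is $O(1/\ell)$. The functions $\zeta(r/R)^2v_\nu v_{\nu'}$ therefore have boundedly overlapping Fourier supports in $\mathbb R^2$.

By Plancherel's theorem, (2.3), and $w*w\lesssim w$, the left side of (2.2) is at most a constant times
$$\sum_{\nu,\nu'}\iint|F_\nu(\tau)|^2|F_{\nu'}(\tau')|^2\int_{\mathbb R}\frac{w(\tau-\tau'-(c_\nu-c_{\nu'})r)}{(1+|r|/R)^2}\,dr\,d\tau\,d\tau'.\tag{2.5}$$
We claim that, uniformly in $c\in\mathbb R$,
$$\int_{\mathbb R}\frac{w(\tau-cr)}{(1+|r|/R)^2}\,dr\lesssim\frac R{\ell+|\tau|}.\tag{2.6}$$
The bound $R/\ell$ is immediate. Where $|cr|\le|\tau|/2$ we have $w(\tau-cr)\lesssim|\tau|^{-1}$, so this region contributes $O(R/|\tau|)$. On the remaining region, $(1+|r|/R)^{-2}\le2R|c|/|\tau|$, while $\int w(\tau-cr)\,dr=2/|c|$. This proves (2.6).

Let $e_i$ and $\tilde e_i$ be the integrals of $|F|^2$ and $w*|F|^2$ over $[i\ell,(i+1)\ell)$. Then $\tilde e_i\lesssim\sum_{i'}(1+|i-i'|)^{-2}e_{i'}$. By (2.4), (2.6) and Young's inequality, (2.5) is
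$$\lesssim\frac R\ell\sum_{i,i'}\frac{\tilde e_i\tilde e_{i'}}{1+|i-i'|}\lesssim R^{1/2}\Big(\sum_i e_i^{3/2}\Big)^{4/3}=R^{1/2}\|F\|_{2,3}^4 .$$

**Step 3: interpolation.** By the Riesz–Thorin theorem for mixed norms [BP], the points $(1/p,1/m,1/b)$ coming from good triples form a convex set. Give weight $6\varepsilon$ to $(4,2,3)$ and weight $\varepsilon$ to $(\infty,1,1)$. For small $\varepsilon>0$, the remaining weight can be divided between $(2,2,2)$ and $(\infty,2,2)$ so as to produce the given $p\in(2,\infty)$. We obtain a good triple with
$$\frac1m=\frac12+\frac\varepsilon2,\qquad\frac1b=\frac12-\frac\varepsilon2.$$

**Step 4: localization.** For $r\in[R,4R]$ and $|t|\ge CR$, integration by parts gives $|\Gamma_r(t)|\lesssim|t|^{-3}$. For $t\in I\in\mathcal D_R$, split $F$ into its restrictions to the $O(1)$ intervals of $\mathcal D_R$ within distance $CR$ of $I$, and a remainder.

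Apply (2.1) to the restrictions. The remainder contributes at most a constant times $(|\cdot|^{-3}1_{|\cdot|\ge CR})*|F|(t)$, whose $L^2_t$ norm is $O(R^{-2}\|F\|_2)$. Thus
$$R^{s-1}\|VF\|^2_{L^2(\mathbb R;L^p[R,4R])}\lesssim\sum_{I\in\mathcal D_R}\|F1_I\|_{m,b}^2+R^{-1}\|F\|_2^2.\tag{2.7}$$

**Step 5: summation over scales.** Let $\gamma=(b/2)'<\infty$. For each $j\ge0$ and $I\in\mathcal D_{4^j}$, duality gives numbers $\mu_J\ge0$, indexed by the intervals $J\in\mathcal D_{2^j}$ inside $I$, such that
$$\sum_J\mu_J^\gamma\le1,\qquad\|F1_I\|_{m,b}^2=\sum_J\mu_J|J|\langle|F|^m\rangle_J^{2/m}.$$
This defines $\mu_J$ exactly once for each dyadic interval of length at least $1$.

Let $Q$ be dyadic with $|Q|=2^i$, and let $0\le j\le i$. The intervals of $\mathcal D_{2^j}$ inside $Q$ fall into groups of $2^{\min(j,i-j)}$ intervals, each group lying in one $I\in\mathcal D_{4^j}$. By Hölder's inequality, the average of $\mu_J$ over a group is at most $2^{-\min(j,i-j)/\gamma}$. Therefore
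$$\sum_{J\subset Q}\mu_J|J|\le|Q|\sum_{j=0}^i2^{-\min(j,i-j)/\gamma}\lesssim|Q|.$$
Under this condition, the dyadic Carleson embedding theorem states that $\sum_J\mu_J|J|\langle|u|\rangle_J^\theta\lesssim\|u\|_\theta^\theta$ for $1<\theta<\infty$. Taking $u=|F|^m$ and $\theta=2/m$ shows that (2.7) sums to $O(\|F\|_2^2)$. ∎

**Sufficiency in Theorem 1 for $n=1$.** Here $G$ is transitive on $\mathbb S$, so $h$ is radial, and $s=1/(2d-1)$. With $r=|x|$,
$$Uh(t,x)=\int_0^\infty e^{it\varphi(\rho)}\psi(\rho)h(\rho)\mathcal J(r\rho)\rho^{d-1}d\rho,\qquad\mathcal J(z)=\int_{\mathbb S}e^{iz\omega_1}d\sigma.$$
The region $|x|\le1$ is handled by Sobolev embedding in $x$ and Plancherel's theorem in $t$. For $z\gtrsim1$, the Bessel asymptotics give
$$\mathcal J(z)=z^{-\frac{d-1}2}(c_+e^{iz}+c_-e^{-iz})+\mathcal R(z),\qquad|\mathcal R(z)|+|\mathcal R'(z)|\lesssim z^{-\frac{d+1}2}.$$

By Sobolev embedding in $r$ and Plancherel's theorem in $t$, the contribution of $\mathcal R$ to the $L^2_tL^p(A_R)$ norm is
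$$\lesssim R^{\frac{d-1}p}R^{\frac12-\frac{d+1}2}\|h\|_2\le R^{-1/2}\|h\|_2.$$
This is summable over dyadic $R$.

The two main terms have the form $r^{-(d-1)/2}VF(t,r)$, with $\kappa=\pm\varphi^{-1}$ and $\|F\|_2\lesssim\|h\|_2$. The squared $L^2_tL^p_x$ norm of such a term on $R\le|x|\le4R$ is comparable to
$$R^{-2(d-1)s}\|VF\|^2_{L^2_tL^p_r[R,4R]}.$$
The first factor is the gain from the orbit volume, and it equals $R^{s-1}$. Since $p\ge2$, the squared norm on $|x|\ge1$ is at most the sum of the squared norms on these annuli. Proposition 4 finishes the proof. In particular, Corollary 2 holds. ∎

## 3. Estimates along orbits

In §§3–6 we assume $k\ge1$. For $k=0$, sufficiency in Theorem 3 is the Stein–Tomas theorem. Let $\mathfrak g$ be the Lie algebra of $G$.

We use stationary phase with parameters [H, §7.7], including the following consequence. Suppose a real phase $\Phi$ and an amplitude $a$ lie in bounded subsets of $C^\infty$, and $a$ is supported in a fixed ball of $\mathbb R^k$. If $|\nabla\Phi|+|\det\nabla^2\Phi|\gtrsim1$ on $\operatorname{supp}a$, then
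$$\Big|\int e^{i\lambda\Phi}a\Big|\lesssim|\lambda|^{-k/2}.\tag{3.1}$$

Part (a) of the next lemma is the orbit count, and part (b) is its oscillatory version.

**Lemma 5.** *There is $\delta_0\in(0,1)$, depending only on $G$, such that the following hold uniformly in $x,y\in\mathbb S$.*

*(a) For $\delta>0$, the set $\{g:|gy-x|\le\delta\}$ has measure $O(\delta^k)$.*

*(b) Let $\delta\le\delta_0$. Let $a\in C^\infty(\mathbb S)$ be supported in $|\omega-x|\le\delta$, with $|\nabla^ja|\lesssim_j\delta^{-j}$. Let $\Theta$ be real, with $|\Theta^{(j)}|\lesssim_j1$ for $j\ge1$ and $|\Theta'(|\omega-x|^2/\delta^2)|\gtrsim1$ on $\operatorname{supp}a$. Then*
$$\Big|\int_Ge^{i\lambda\Theta(|gy-x|^2/\delta^2)}a(gy)\,dg\Big|\lesssim\delta^k|\lambda|^{-k/2}.$$

*Proof.* The $k$-th singular value of the map $\mathfrak g\ni X\mapsto Xx$ is continuous and positive on $\mathbb S$. So there are $X_1,\dots,X_k\in\mathfrak g$, of uniformly bounded norm, such that the vectors $X_ix$ are orthonormal. Put $g_\theta=\exp\sum\theta_iX_i$.

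There is $\varepsilon>0$, independent of $x$, with the following property. For $|\theta|\le\varepsilon$ and $|\omega-x|\le\varepsilon$, the differential of $\theta\mapsto g_\theta\omega$ is within $1/4$ of the isometry $\theta\mapsto\sum\theta_iX_ix$. In this range, $|g_\theta\omega-g_{\theta'}\omega|\ge\frac34|\theta-\theta'|$.

Fix a smooth $\chi\ge0$ of integral one, supported where $|\theta|<\varepsilon$ and $\|g_\theta-1\|\le\varepsilon/2$. Let $\Psi$ be supported in $|\omega-x|\le\delta$, with $\delta\le\varepsilon/2$. By invariance of Haar measure,
$$\int_G\Psi(gy)\,dg=\int_G\int_{\mathbb R^k}\Psi(g_\theta gy)\chi(\theta)\,d\theta\,dg.$$
The inner integrand vanishes unless $\omega=gy$ satisfies $|\omega-x|\le\varepsilon$. In that case its support has diameter at most $3\delta$. This proves (a), which is trivial for $\delta>\varepsilon/2$.

For (b), choose $\theta_0$ in that support and substitute $\theta=\theta_0+\delta\eta$. On $|\eta|\le4$, the map $z(\eta)=(g_\theta\omega-x)/\delta$ is bounded in $C^\infty$, and $\nabla^2z=O(\delta)$. Hence, if $\delta_0$ is small, $H=|z|^2$ satisfies $\nabla^2H\ge\frac98-C\delta\ge1$ on the support. Now
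$$\nabla(\Theta\circ H)=\Theta'\nabla H,\qquad\nabla^2(\Theta\circ H)=\Theta'\nabla^2H+\Theta''\,\nabla H\otimes\nabla H.$$
Where $|\nabla H|$ is below a small constant, this Hessian is uniformly definite. Elsewhere the gradient is bounded below. So (3.1) applies, and the substitution supplies the factor $\delta^k$. ∎

**Lemma 6.** *Fix a real $\Phi\in C_c^\infty(\mathbb R)$, and for $L>0$ let*
$$\mathcal K(x,y)=e^{\pm iL\Phi(|x-y|^2/L^2)}B\Big(\frac{x-y}L,x^\circ,y^\circ\Big).$$
*Assume that $B(z,\omega,\omega')$ lies in a bounded subset of $C^\infty$, and that $|z|\le C_0$ and $|\Phi'(|z|^2)|\gtrsim1$ on its support. Assume also that one of the following holds:*

*(i) $C_0L\le\delta_0(|x||y|)^{1/2}$;*

*(ii) $B(z,\omega,\omega')=0$ whenever $|\omega-\omega'|\ge\delta_0$.*

*Then*
$$\Big|\int_G\mathcal K(x,gy)\,dg\Big|\lesssim\Big(\frac L{|x||y|}\Big)^{k/2}.$$

*Proof.* Put $r=|x|$, $r'=|y|$ and $\delta=\min(\delta_0,C_0L(rr')^{-1/2})$. For $\omega\in\mathbb S$,
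$$|x-r'\omega|^2=(r-r')^2+rr'|x^\circ-\omega|^2.\tag{3.2}$$
In both cases, therefore, $a(\omega)=B((x-r'\omega)/L,x^\circ,\omega)$ is supported in $|\omega-x^\circ|\le\delta$.

We may assume $|r-r'|\le C_0L$, since otherwise $a=0$. Then either $r'\le2C_0L$ or $r\ge r'/2$. Either way $r'/L\lesssim\delta^{-1}$, so $|\nabla^ja|\lesssim\delta^{-j}$.

Put $\varepsilon=rr'\delta^2/L^2\le C_0^2$. Apply Lemma 5(b) with
$$\Theta(v)=\varepsilon^{-1}\Phi\big((r-r')^2/L^2+\varepsilon v\big),\qquad\lambda=\pm\varepsilon L.$$
The resulting bound is $\delta^k(\varepsilon L)^{-k/2}=(L/rr')^{k/2}$. ∎

The argument in §5 needs $n\ge3$. The next lemma shows that this leaves no gap.

**Lemma 7.** *If $k\ge1$, then $n\ne2$.*

*Proof.* Suppose $k=d-2$. Choose $x\in\mathbb S$ such that $W=\mathfrak gx$ has dimension $k$, and a unit vector $\xi\perp x$ with $W^\perp=\operatorname{span}(x,\xi)$. By skew-symmetry, $\mathfrak g\xi$ is orthogonal to both $\xi$ and $x$, so $\mathfrak g\xi\subset W$. For $X,Y\in\mathfrak g$,
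$$\langle X\xi,Yx\rangle-\langle Xx,Y\xi\rangle=-\langle\xi,[X,Y]x\rangle=0.$$
Hence $Xx\mapsto X\xi$ is a well-defined symmetric operator $A$ on $W\ne0$. If $\mu$ is an eigenvalue of $A$, then $\mathfrak g(\xi-\mu x)=(A-\mu)W$ has dimension less than $k$. This contradicts the definition of $k$. ∎

## 4. Reduction to waves moving almost radially

For real $\beta\in C^\infty(\mathbb R)$, define $E_\beta$ and $U_\beta$ by inserting the factors $\beta(x^\circ\cdot\omega)$ and $\beta(x^\circ\cdot\xi^\circ)$ in the integrals defining $E$ and $U$. These operators commute with $O(d)$.

Fix $\beta_\pm$ equal to $1$ near $\pm1$, such that $\beta_\pm(\omega\cdot\omega')\ne0$ implies $|\omega\mp\omega'|<\delta_0/2$ for unit vectors. Put $\beta_0=1-\beta_+-\beta_-$. A Fourier series expansion gives, for each $\beta$,
$$\beta(\omega\cdot\omega')=\sum_ic_ia_i(\omega)b_i(\omega'),\qquad\sum_i|c_i|<\infty,\quad|a_i|,|b_i|\le1.\tag{4.1}$$
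In particular, $\|U_\beta h(t)\|_2\lesssim\|h\|_2$.

Let $T$ denote either $E$ or $U$. Write $\|\cdot\|_{p,\Omega}$ for the norm of $L^p(\Omega)$ in the first case, and of $L^2_t(\mathbb R;L^p(\Omega))$ in the second. Plancherel's theorem gives
$$\|U_\beta h(\cdot,x)\|^2_{L^2_t}\approx\int\psi(\rho)^2\,\big|E_\beta[h(\rho\,\cdot)](\rho x)\big|^2d\rho.\tag{4.2}$$
We also have
$$\|T_\beta f\|_{p,\{|x|\le R\}}\lesssim R^{1/2}\|f\|_2\qquad(R\ge1,\ 2\le p\le\infty).\tag{4.3}$$
For $E$ and $p=2$, this is the trace inequality [H, §7.1], and (4.2) transfers it to $U$. Larger $p$ follow by Sobolev embedding, since derivatives in $x$ multiply the data by bounded functions. General $\beta$ follow from (4.1).

**Proposition 8.** *Let $2\le p<\infty$. Suppose that all $G$-invariant $f$ satisfy*
$$\sup_R\|Tf\|_{p,A_R}\lesssim\|f\|_2,\tag{H1}$$
$$\sum_R\|T_{\beta_\pm}f\|^2_{p,A_R}\lesssim\|f\|_2^2.\tag{H2}$$
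*Then $\|Tf\|_{p,\mathbb R^d}\lesssim\|f\|_2$ for all $G$-invariant $f$.*

*Proof.* Let $\Pi_N$, $N=1,2,4,\dots$, be a smooth Littlewood–Paley decomposition for the Laplacian of $\mathbb S$. Thus $\Pi_N$ involves only spherical harmonics of degrees $l$ with $1+l\approx N$. By [BGT, §2],
$$\|u\|^2_{L^p(\mathbb S)}\lesssim\sum_N\|\Pi_Nu\|^2_{L^p(\mathbb S)}.$$
The operators $\Pi_N$ preserve $G$-invariance, and they commute with $T$ by the Funk–Hecke formula. Minkowski's inequality gives
$$\|Tf\|^2_{p,\mathbb R^d}\lesssim\sum_N\|T\Pi_Nf\|^2_{p,\mathbb R^d}.$$
Since $\sum_N\|\Pi_Nf\|_2^2\lesssim\|f\|_2^2$, we may assume that $f$ involves only degrees with $1+l\approx N$. We establish two pointwise bounds for such functions on $\mathbb S$.

First, for large $N$, the function $f$ is orthogonal to all polynomials of degree below some $l_0\gtrsim N$. Taylor expansion of the exponential gives
$$|Ef(x)|\lesssim\frac{|x|^{l_0}}{l_0!}\|f\|_2\le2^{-l_0}\|f\|_2\qquad\text{for }|x|\le l_0/(2e).$$

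Second, polar coordinates about $x^\circ$ give
$$E_{\beta_0}f(x)=\int_0^\pi e^{i|x|\cos\theta}\beta_0(\cos\theta)\sin^{d-2}\theta\;Q(\theta)\,d\theta.$$
Here $Q$ is a trigonometric polynomial of degree $O(N)$, with coefficients $O(N^d\|f\|_2)$. Suppose $|x|\ge CN$ with $C$ large. For each frequency $j$ of $Q$, the phase $|x|\cos\theta+j\theta$ then has derivative of size $\gtrsim|x|$ on the support of the integrand. Integration by parts gives $|E_{\beta_0}f(x)|\lesssim|x|^{-M}\|f\|_2$.

By (4.2), these bounds give rapidly decaying $L^2$ estimates for both choices of $T$. Combine them, by Hölder's inequality, with the case $p=\infty$ of (4.3). For suitable constants $c,C$ we obtain
$$\|Tf\|_{p,\{|x|\le\max(1,cN)\}}\lesssim\|f\|_2,\qquad\|T_{\beta_0}f\|_{p,A_R}\lesssim R^{-1}\|f\|_2\quad(R\ge CN).$$
For bounded $N$, the first estimate follows directly from (4.3).

The region between this ball and the annuli with $R\geq CN$ meets $O(1)$ annuli, and (H1) controls it. On the annuli with $R\ge CN$, write $T=T_{\beta_+}+T_{\beta_-}+T_{\beta_0}$ and use (H2) together with $p\ge2$. ∎

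## 5. Sufficiency in Theorem 1 for non-transitive groups

By Lemma 7 we have $n\ge3$. Let $s=1/D$ and $\beta\in\{1,\beta_+,\beta_-\}$. The operator $(U_\beta P)(U_\beta P)^*$ has kernel $K_G(t-t',x,y)$, where
$$K_G(t,x,y)=\int_GK(t,x,gy)\,dg,$$
$$K(t,x,y)=\int e^{i((x-y)\cdot\xi+t\varphi(|\xi|))}\beta(x^\circ\!\cdot\xi^\circ)\beta(y^\circ\!\cdot\xi^\circ)\psi(|\xi|)^2d\xi.$$

**Kernel bounds.** The function $\xi\mapsto z\cdot\xi+\varphi(|\xi|)$ has at most one critical point $\xi(z)$. It is nondegenerate, because the Hessian has eigenvalues $\varphi''(|\xi|)$ and $\varphi'(|\xi|)/|\xi|$. The critical value has the form $\Phi(|z|^2)$. Its gradient in $z$ is $\xi(z)\ne0$, so $\Phi'\ne0$.

Cut $z=(x-y)/t$ off to a compact annulus on which $\xi(z)$ is defined, and whose interior contains every $z$ with $|\xi(z)|\in\operatorname{supp}\psi$. Stationary and non-stationary phase give
$$K(t,x,y)=1_{|t|\ge1}\,|t|^{-d/2}\mathcal K_t(x,y)+O\big((1+|t|+|x-y|)^{-M}\big).$$
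Here $\mathcal K_t$ has the form in Lemma 6 with $L=|t|$, and it vanishes unless $|x-y|\approx|t|$. For $\beta=\beta_\pm$ it satisfies condition (ii), because the amplitude of $K$ vanishes when $|x^\circ-y^\circ|\ge\delta_0$.

For $x,y\in A_R$ and $L\ge1$, Lemma 5(a) and (3.2) give
$$\int_G(L+|x-gy|)^{-M}dg\lesssim R^{-k}L^{k-M}.$$
Together with Lemma 6, this yields the following bounds for a small $c_1$ and a large $C_1$:
$$|K_G|\lesssim R^{-k}|t|^{-n/2}\qquad(x,y\in A_R,\ |t|\le c_1R),\tag{5.1}$$
$$|K_G|\lesssim R^{-d/2}S^{-k/2}\qquad(\beta=\beta_\pm,\ x\in A_S,\ y\in A_R,\ S\le R/4),\tag{5.2}$$
$$|K_G|\lesssim|t|^{-M}\qquad(|x|,|y|\le2R,\ |t|\ge C_1R).\tag{5.3}$$
For (5.2), note that $|x-gy|\approx R$, so the main term occurs only when $|t|\approx R$.

**One annulus.** Let $T_R=1_{A_R}U_\beta P$, regarded as a map into $L^2_tL^p_x$. For a time interval $I$, let $T_{R,I}=1_I(t)T_R$.

Suppose $|I|=c_1R$. Interpolate (5.1) with the fixed-time $L^2$ bound, and apply Young's inequality in time. Since $ns<1$,
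$$\|T_{R,I}T_{R,I}^*\|\lesssim\int_{|t|\le R}\big(R^{-k}|t|^{-n/2}\big)^{2s}dt\lesssim R^{1-(n+2k)s}=1.$$
Partition $\mathbb R$ into such intervals. Then $\|T_{R,I}T^*_{R,I'}\|\lesssim1$ for all pairs. By (5.3), this norm is $O(R^{d+1}\operatorname{dist}(I,I')^{-M})$ when $\operatorname{dist}(I,I')\ge C_1R$. Schur's test gives $\|T_R\|\lesssim1$. For $\beta=1$, this is (H1).

**Two annuli.** Let $\beta=\beta_\pm$ and $S\le R/4$. By (4.3), the operator $T_ST_R^*$ has norm $O((SR)^{1/2})$ on $L^2_{t,x}$. Interpolation with (5.2) bounds its norm from $L^{p'}_{t,x}$ to $L^p_{t,x}$ by
$$C(SR)^{\frac12-s}R^{-ds}S^{-ks}.$$
On intervals $I,I'$ of length $c_1R$, passing to $L^2_t$ on both sides costs $R^{2s}$ by Hölder's inequality. Using $(d+k)s=1$, we get
$$\|T_{S,I}T^*_{R,I'}\|\lesssim R^{2s}(SR)^{\frac12-s}R^{-ds}S^{-ks}=(S/R)^{(n-2)s/2}.$$
By (5.3), distant pairs of intervals contribute $O(R^{-1})$ in Schur's test. Hence
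$$\|T_ST_R^*\|\lesssim(S/R)^{(n-2)s/2}.$$
For $S=R/2$ and $S=R$, this follows from the bound on one annulus. The exponent is positive, so Schur's test in $(S,R)$ and duality give (H2). Proposition 8 completes the proof. ∎

## 6. Sufficiency in Theorem 3

Now $n\ge2$ and $s=1/(D+1)$. The kernel of $E_\beta E_\beta^*$ is
$$K(x,y)=\int_{\mathbb S}e^{i(x-y)\cdot\omega}\beta(x^\circ\!\cdot\omega)\beta(y^\circ\!\cdot\omega)\,d\sigma.$$
Following Tomas, use smooth radial cutoffs in $x-y$ to write $K=\sum_{L=1,2,4,\dots}K^L$. The piece $K^1$ is bounded and supported in $|x-y|\le2$. For $L\ge2$, the piece $K^L$ is supported in $L/2\le|x-y|\le2L$.

By stationary phase, for $L\geq 2$ the kernel $L^{(d-1)/2}K^L$ is a sum of two kernels as in Lemma 6, with $C_0=2$ and $\Phi(v)=\sqrt v$ on $[1/4,4]$. Write $K_G^L(x,y)=\int_G K^L(x,gy)\,dg$. Lemmas 5(a) and 6 give
$$|K_G^L(x,y)|\lesssim L^{-\frac{d-1}2}(L/R^2)^{k/2}\qquad(x,y\in A_R),$$
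provided that $\beta=\beta_\pm$ or $2L\le\delta_0R$.

The operator $K^L$ has norm $O(L)$ on $L^2$. For $\beta=1$, its multiplier is the convolution of $\sigma$ with an $L^1$-normalized Schwartz function at scale $1/L$. General $\beta$ follow from (4.1). The same bound holds for $K_G^L=K^LP$. By interpolation,
$$\|K_G^L\|_{L^{p'}(A_R)\to L^p(A_R)}\lesssim L^{1-2s-(n-1)s}R^{-2ks}=(L/R)^{2ks}.\tag{6.1}$$

**Proof of (H2).** Put $T_R=1_{A_R}E_{\beta_\pm}P$. Summing (6.1) over $L\lesssim R$ gives $\|T_R\|\lesssim1$.

If $S\le R/4$, only pieces with $L\approx R$ occur in $T_ST_R^*$. By Lemma 6(ii), its kernel is $O(R^{-(d-1)/2}S^{-k/2})$. Interpolation with (4.3) gives
$$\|T_ST_R^*\|_{L^{p'}\to L^p}\lesssim(SR)^{\frac12-s}R^{-(d-1)s}S^{-ks}=(S/R)^{(n-1)s/2}.$$
Schur's test and duality give (H2).

**Proof of (H1).** Put $L_0=\delta_0R/4$. By (4.3) we may assume $L_0\ge1$. Choose a radial $\eta\in C_c^\infty(\{|x|<1\})$ with $\widehat\eta\ge0$ everywhere and $\widehat\eta\ge1$ on $|\xi|\le2$.

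Take $\beta=1$ and multiply $K$ by $\eta((x-y)/L_0)$. Only pieces with $2L\le\delta_0R$ remain, and the proof of (6.1) applies to them. The multiplier of the truncated kernel is nonnegative, and it is $\gtrsim R$ on $\Sigma=\{\,||\xi|-1|\le1/R\}$. Summing (6.1) therefore gives
$$R\int_\Sigma|\widehat F|^2\lesssim\|F\|_{p'}^2$$
for $G$-invariant $F$ supported in $A_R$.

Let $\zeta$ be a radial Schwartz function on $\mathbb R^d$, with $\zeta\ge1$ on $|x|\le2$ and with $\widehat\zeta$ supported in the unit ball. Put $u=\zeta(\cdot/R)Ef$. Then $\widehat u$ is supported in $\Sigma$, and $\|u\|_2\lesssim R^{1/2}\|f\|_2$ by (4.3). Hence
$$|\langle u,F\rangle|\lesssim\|f\|_2\|F\|_{p'}.$$
Since $u$ is $G$-invariant, invariant test functions suffice to compute its $L^p(A_R)$ norm. This proves (H1), and Proposition 8 completes the proof. ∎

## 7. Necessity

We average Knapp's example over $G$. Choose $\omega_0\in\mathbb S$ whose orbit has dimension $k$. Let $\chi\ge0$ be a bump function with $\chi(0)>0$, and let $\delta>0$ be small. Hölder's inequality gives
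$$\|u\|_p\ge\|u\|_2\big(\|u\|_2/\|u\|_1\big)^{2s}.\tag{7.1}$$

**Theorem 1.** Choose $\rho_0$ with $\psi(\rho_0)\ne0$. Put $h_0(\xi)=\chi((\xi-\rho_0\omega_0)/\delta)$ and $h=Ph_0$. Then $\int h\approx\delta^d$, and the support of $h$ has measure $O(\delta^{d-k})$. Hence
$$\|Uh(t)\|_2\approx\|h\|_2\gtrsim\delta^{D/2}.$$
For $|t|\le\delta^{-2}$, integration by parts gives
$$|Uh_0(t,x)|\lesssim\delta^d\big(1+\delta|x+t\varphi'(\rho_0)\omega_0|\big)^{-M},$$
so $\|Uh(t)\|_1\le\|Uh_0(t)\|_1\lesssim1$. By (7.1),
$$\|Uh\|_{L^q_tL^p_x}\gtrsim\delta^{Ds-2/q}\|h\|_2.$$
Letting $\delta\to0$ shows that (1.1) forces $2/q\le Ds$, which is the stated condition.

**Theorem 3.** Put $f_0(\omega)=\chi((\omega-\omega_0)/\delta)$ and $f=Pf_0$. Then $\int f\,d\sigma\approx\delta^{d-1}$. Also $0\le f\lesssim\delta^k$, by Lemma 5(a) if $k\geq1$ and trivially if $k=0$. Thus $\|f\|_2\lesssim\delta^{(D-1)/2}$.

Let $u=\zeta(\delta^2\,\cdot)Ef$, with $\zeta$ as in §6. We have $u(0)\approx\delta^{d-1}$, and the support of $\widehat u$ has measure $O(\delta^{d+1-k})$. Therefore $\|u\|_2\gtrsim\delta^{(D-3)/2}$.

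Let $x^\perp$ be the component of $x$ orthogonal to $\omega_0$. Integration by parts gives
$$|Ef_0(x)|\lesssim\delta^{d-1}(1+\delta^2|x\cdot\omega_0|)^d(1+\delta|x^\perp|)^{-d},$$
so $\|u\|_1\le\|\zeta(\delta^2\,\cdot)Ef_0\|_1\lesssim\delta^{-2}$. By (7.1),
$$\|Ef\|_p\gtrsim\delta^{\frac{D-3}2+(D+1)s}\gtrsim\delta^{(D+1)s-1}\|f\|_2.$$
Thus (1.2) forces $s\ge1/(D+1)$. This completes the proofs of Theorems 1 and 3. ∎
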